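# Self-Sustained Defect Nucleation, Precession and Chaos in Hexagons with Rotation

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of Ginzburg–Landau equations for rotating hexagons suggest that defects can regenerate indefinitely while the pattern precesses. We prove that such states exist. In a hexagonal cell, for an open set of parameters, the regular hexagons are linearly stable. Yet an open set of threefold-symmetric initial conditions creates and annihilates dislocations forever, and the transverse wavenumber grows linearly in time. We obtain the strength of the induced seed and a criterion for persistence in closed form. On a subset of these solutions the positions of successive dislocation pairs follow the angle-doubling map, with an entropy per event arbitrarily close to log 2. Mean flow is allowed but is not needed.

## 1 Introduction

Defects in a variational pattern lower a free energy as they move, so their activity must die out. Rotation removes this constraint. For rolls it produces the Küppers–Lortz instability, in which one orientation is replaced by the next without end [1]. Hexagons raise a further possibility: the regular pattern may be stable while its defects keep themselves alive.

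Several numerical studies point to this possibility. Echebarria and Riecke found bistability between steady hexagons and a chaotic state in Ginzburg–Landau equations with broken chiral symmetry [2]. Colinet, Nepomnyashchy and Legros showed that nonlinear gradient terms let penta-hepta defects multiply, though only transiently [3]. Young and Riecke included rotation and mean flow and observed sustained induced nucleation [4]. It was accompanied by a steady growth of the transverse wavenumber, which they interpreted as a precession. That growth eventually exhausts any numerical resolution. They later found a precessing chaotic state in a Swift–Hohenberg model as well [5]. Defect chaos has also been computed from the fluid equations [6].

These results cover finite times and cannot separate a permanent state from a long transient. Chaos has been proved for other Ginzburg–Landau equations [7], but we know of no proof that the nucleation and precession seen in [4] can last forever.

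In this paper we give such a proof. The gradient terms couple hexagons of different orientation non-reciprocally. When one orientation replaces another, dislocations cross the cell, and four-wave mixing leaves a seed of the next orientation. We show that this seed can exceed the nonlinear stability threshold of the new hexagon. The mixing also doubles the phase of the seed, and this produces chaos. Phase doubling during a transfer of excitation is Kuznetsov's mechanism [8], which has been built into model equations for Turing patterns [9,10]. Here it arises from the cubic term already present in the amplitude equations. Our parameter regime differs from the one simulated in [4], as discussed in Section 5.

Section 2 gives the equations and the theorem. Section 3 reduces the equations to a chain of orientations and determines the side-band stability of the hexagons. Section 4 analyzes one nucleation event and then iterates it.

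## 2 Amplitude equations

Let $\hat n_j=(\cos\frac{2\pi(j-1)}3,\sin\frac{2\pi(j-1)}3)$ and $\hat\tau_j=\hat e_z\times\hat n_j$, with $j$ taken modulo 3. We consider

$$
\begin{aligned}
\partial_tA_j={}&\big[\mu+(\hat n_j\cdot\nabla)^2-|A_j|^2-(\nu-\gamma)|A_{j-1}|^2-(\nu+\gamma)|A_{j+1}|^2\big]A_j\\
&+\bar A_{j-1}\bar A_{j+1}-i\beta A_j(\hat\tau_j\cdot\nabla)Q\\
&+i(\alpha_1-\alpha_3)\bar A_{j-1}(\hat n_{j+1}\cdot\nabla)\bar A_{j+1}+i(\alpha_1+\alpha_3)\bar A_{j+1}(\hat n_{j-1}\cdot\nabla)\bar A_{j-1}\\
&+i\alpha_2\big[\bar A_{j-1}(\hat\tau_{j+1}\cdot\nabla)\bar A_{j+1}-\bar A_{j+1}(\hat\tau_{j-1}\cdot\nabla)\bar A_{j-1}\big],
\end{aligned}\tag{1}
$$

$$
\nabla^2Q=2\sum_i(\hat n_i\cdot\nabla)(\hat\tau_i\cdot\nabla+\tau\,\hat n_i\cdot\nabla)|A_i|^2. \tag{2}
$$

For $\tau=0$ these are exactly the equations of [4]. For $\tau\ne0$, equation (2) contains in addition the local term $\tau\nabla^2\sum|A_i|^2$, which is allowed by symmetry and was dropped in [4].

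We work in a hexagonal cell with background wavenumber $q$:

$$
A_j=e^{iq\hat n_j\cdot x}\sum_K\hat A_j(K)e^{iK\cdot x},\qquad K\in k(\mathbb Z\hat\tau_1+\mathbb Z\hat\tau_2).
$$

The stream function $Q$ is periodic, and $k$ may have either sign. Put

$$
\kappa=\tfrac{\sqrt3}2k,\qquad \rho=2q/\kappa,\qquad \xi_j=k\hat\tau_j\cdot x,\qquad s_j(K)=\hat n_j\cdot K/\kappa\in\mathbb Z.
$$

If $\rho$ is rational, the $A_j$ are periodic in a larger box. The phase space has the norm

$$
\|A\|=\sum_{j,K}\varpi(K)\,(1+|s_j(K)|)\,|\hat A_j(K)|,\qquad \varpi(K)=1+|K/k|.
$$

The equations are invariant under the shift $A_j\mapsto A_je^{-i\xi_j}$, which represents a small rotation of the pattern [4]. They also preserve the class of *symmetric* states, defined by $A_{j+1}(\mathcal Rx)=A_j(x)$, where $\mathcal R$ is the rotation by $2\pi/3$.

The material parameters enter through

$$
\omega=\frac2{1+2\nu},\quad \alpha_0=\alpha_1-\frac{\alpha_2}{\sqrt3},\quad \rho_0=\frac{\alpha_0}{\alpha_3},\quad M_0=-\frac{8\omega\alpha_2\alpha_0}{3\sqrt3},\quad L_0=\frac3{1-\rho_0^2}.
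$$

Given $\ell>0$ and a small $\delta>0$, we fix $\mu$, $q$ and $k$ by

$$
\mu=q^2+\frac{\delta^2}\omega,\qquad 1+2\alpha_1q=\frac\delta\omega,\qquad \frac{3M_0}2\,\frac{\rho/\rho_0-1}{1-\rho^2}=1+\omega-\frac\ell{M_0}, \tag{3}
$$

taking the root $\rho$ near $\rho_0$. Then $A_j=\delta e^{iq\hat n_j\cdot x+im\xi_j}$ is an exact hexagon solution for each integer $m$. For an angle, $|\cdot|$ denotes the distance to $2\pi\mathbb Z$.

**Theorem.** *Fix $\nu>-1/2$, any $\gamma,\beta,\tau$, and numbers $0<\varepsilon\le1/2$ and $0<\ell<\pi\omega^2/9$. There is an $L_*$ such that the following holds whenever $\alpha_1\ne0$, $M_0>0$, $L_*\le L_0\le\sqrt{M_0}$, and $\delta$ is sufficiently small.*

*(a) The hexagons are linearly stable in the cell, with no symmetry imposed. Apart from the two translation modes, all eigenvalues have real part at most $-c\delta^2$, with $c>0$.*

*(b) There is a nonempty open set of symmetric initial conditions whose solutions are global and bounded and behave as follows.*

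- *There are times $t_0<t_1<\cdots$ whose spacings lie between two positive constants.*
- *At $t_m$ no amplitude has a zero, and the mean local wave vector of $A_j$ is exactly $q\hat n_j+mk\hat\tau_j$.*
- *At some time in $(t_m,t_{m+1})$ each $A_j$ has exactly two zeros per cell. They are simple, have opposite charges, and lie within $O(\delta)$ of a line $\xi_j=\xi^{(m)}$.*

*(c) Let $\chi$ be any angle with $|2^m\chi|\ge\varepsilon$ for all $m\ge0$. Then there is a solution with the properties in (b) such that*

$$
|3\xi^{(m)}-2^m\chi|\le\varepsilon\quad\text{for all }m\ge0.
$$

*In particular, if $\varepsilon\le2^{-P}\pi$ for an integer $P\ge2$, the entropy is at least $(1-1/P)\log2$ per event.*

The hypothesis asks for strong gradient terms, with the chiral coefficient $|\alpha_3|$ slightly larger than $|\alpha_0|$. It includes $\nu=2$, the value used in [4], and $\beta=0$.

## 3 Orientation modes and side-band stability

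### 3.1 Reduction to a chain of orientations

Consider three wave vectors that sum to zero, with longitudinal components $q_j$ and transverse components $p_j$. Projecting their sum onto $\hat n_1$ gives $\sqrt3(p_2-p_3)=2q_1-q_2-q_3$. Since $q_j=q+\kappa s_j$, the quadratic terms in the equation for $A_j$ have the total coefficient

$$
1+2\alpha_1q+\kappa(d_0s_j+d_+s_{j+1}+d_-s_{j-1}),\qquad d_0=\frac{2\alpha_2}{\sqrt3},\quad d_\pm=\alpha_0\mp\alpha_3. \tag{4}
$$

The linear growth rate of a mode is $\delta^2/\omega-\kappa^2s_j(s_j+\rho)$. For $|\rho|<1$ the critical modes are those with $s_j=0$, that is, $K=mk\hat\tau_j$. As $\delta\to0$, $\kappa$ tends to a nonzero limit.

Set $T=\delta^2t/\omega$ and

$$
A_j=\delta e^{iq\hat n_j\cdot x}(B_j+\delta w_j),\qquad B_j=\sum_mb_{j,m}e^{im\xi_j},
$$

where $w_j$ contains the modes with $s_j\ne0$. Balancing their damping against the forcing (4) gives

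$$
w_j^*(B)=\sum_{m'\ne m''}\frac{d_0\,\bar b_{j+1,m'}\bar b_{j-1,m''}}{\kappa(m'-m''+\rho)}\,e^{-i(m'\xi_{j+1}+m''\xi_{j-1})}. \tag{5}
$$

The term $(m',m'')$ has $s_j=m'-m''$. Through (4) it feeds back only on the two critical modes that produced it, because $\hat\tau_{j+1}$ and $\hat\tau_{j-1}$ are linearly independent. Hence

$$
\begin{aligned}
\dot b_{j,m}={}&b_{j,m}+\bar b_{j+1,m}\bar b_{j-1,m}-\omega(|B_j|^2B_j)_m\\
&-\omega b_{j,m}\sum_\pm\sum_{m'}\big[\nu\pm\gamma-G_\pm(m-m')\big]|b_{j\pm1,m'}|^2,\qquad G_\pm(l)=\frac{d_0d_\mp\,l}{l\pm\rho}.
\end{aligned}\tag{6}
$$

We write this system as $\dot B=F(B)$. The constants in the next lemma may depend on all parameters except $\delta$.

**Lemma.** *Let $b(T)$ solve (6), with $\|b\|\le R$ on $[0,T_*]$. Let $B(0)=b(0)$, and suppose that $z=w-w^*(B)$ satisfies $\|z(0)\|\le1$. For small $\delta$, the solution of (1,2) exists on $[0,T_*]$ and depends continuously on the data. Moreover,*

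$$
\|B-b\|\le C\delta,\qquad \|z\|\le e^{-cT/\delta^2}+C\delta,\qquad \|\dot B-F(B)\|\le C(\|z\|+\delta).
$$

*The constants are uniform for bounded $R$ and $T_*$.*

*Proof.* The exact equations have the form

$$
\delta^2\dot w=-\omega\kappa^2s(s+\rho)z+\delta\mathcal E,\qquad \dot B=F(B)+\mathcal D(B,z)+\delta\mathcal E',
$$

with $\mathcal D$ real-bilinear. Following Chemin and Lerner [11], let $[\![\cdot]\!]$ be the norm with the supremum over time taken inside the Fourier sum. We use three facts.

- The weight $\varpi$ is submultiplicative.
- The symbol in (4), divided by $1+|s_j|$, is at most $C(1+|s_{j+1}|)(1+|s_{j-1}|)$.
- By (2), the Fourier coefficients of $\nabla Q$ are bounded by those of the $(\hat n_i\cdot\nabla)|A_i|^2$. These derivatives fall only on $w$, so the mean flow contributes only to the remainders.

It follows that $\mathcal D$ and $w^*$ are bounded bilinear maps. Also, $[\![\mathcal E']\!]$ and $\sum\varpi|s|^{-1}\sup_T|\mathcal E|$ are bounded when $[\![B]\!]$ and $[\![w]\!]$ are, and the same Lipschitz bounds hold for differences.

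Since $s(s+\rho)\ge(1-|\rho|)s^2$, Duhamel's formula for $w$ gains a factor $s^{-2}$. Its Lipschitz constant is $O(1)$ in $B$ and $O(\delta)$ in $w$. The Lipschitz constant of the integrated equation for $B$ is $O(T)$. For short times the pair is therefore a contraction in $C[\![B]\!]+[\![w]\!]$. This gives local existence, uniqueness and continuous dependence.

Suppose now that $\|B\|\le R+1$ and $[\![z]\!]\le2$ up to some time. Then $[\![B]\!]\le\|B(0)\|+\int\|\dot B\|\,dT\le C$. Hence $[\![\dot B]\!]$ and $[\![\partial_Tw^*]\!]$ are bounded. Duhamel's formula for $z$ gives, mode by mode,

$$
|z(T)|\le e^{-cT/\delta^2}|z(0)|+C\delta s^{-2}\sup_T|\mathcal E-\delta\,\partial_Tw^*|.
$$

Summing gives the bound on $\|z\|$, and also $[\![z]\!]\le1+C\delta$. Gronwall's inequality then gives $\|B-b\|\le C\delta$. The assumed bounds therefore persist up to $T_*$. ∎

For symmetric states $b_{j,m}=b_m$, and (6) becomes

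$$
\dot b_m=b_m+\bar b_m^2-b_m\sum_{m'}h_{m-m'}|b_{m'}|^2-\omega W_m,\qquad
W_m=\sum_{\substack{m_1+m_2-m_3=m\\ m_1,m_2\ne m}}b_{m_1}b_{m_2}\bar b_{m_3}. \tag{7}
$$

Here $h_0=2$, and for $l\ne0$

$$
h_l=2+\omega-\omega\big(G_+(l)+G_-(l)\big)=2+\omega+\frac{3M_0}2\,\frac{l(l-\rho/\rho_0)}{l^2-\rho^2}.
$$

By the intermediate value theorem, the last equation in (3) has a root with $\rho/\rho_0=1+O(1/(M_0L_0))$. For this root $1-\rho^2\simeq3/L_0$. Define $M=h_2$, $N=h_{-1}$ and $L=N/M$. Then $M/M_0\to1$ and $L/L_0\to1$ as $L_0\to\infty$, and

$$
h_1=1+\lambda,\quad \lambda=\frac\ell{M_0},\qquad \frac M2\le h_l\le4M\quad(|l|\ge2),\qquad 1\ll L\le2\sqrt M. \tag{8}
$$

Thus a hexagon strongly damps every other orientation except its successor. The successor in turn damps it more strongly still.

### 3.2 Stability of the hexagons

By shift invariance it suffices to treat $m=0$. For homogeneous perturbations the eigenvalues, in the time $T$, are

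$$
0,\quad 0,\quad -3,\quad -3,\quad \omega(-3\pm2\sqrt3\,i\gamma).
$$

For $K\ne0$ the linearization couples the six perturbation amplitudes $\hat A_j(K)$ and $\overline{\hat A_j(-K)}$. Multiply each by $1+|s_j|$. Consider an eigenvalue $\Lambda$ with $\operatorname{Re}\Lambda\ge-1$, and normalize the largest component of its eigenvector to 1.

In a row with $s_j\ne0$, the diagonal entry minus $\Lambda$ has modulus at least $cs_j^2/\delta^2$. By (4) the other entries are $O(s_j^2/\delta)$. All such components are therefore $O(\delta)$. Consequently some $s_j$ vanishes, so $K=lk\hat\tau_j$ with $l\neq0$.

The two remaining rows then give $\Lambda=O(1)$. The four damped components now agree with the linearization of $\delta w^*$ up to $O(\delta^2)$. Eliminating them gives, with an error $O(\delta)$ uniform in $l$, the symmetric matrix

$$
\begin{pmatrix}1-h_l&-\omega\\-\omega&1-h_{-l}\end{pmatrix}.
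$$

For $|l|\ge2$ it is uniformly negative definite by (8). For $|l|=1$ it is negative definite exactly when

$$
\lambda(N-1)>\omega^2. \tag{9}
$$

This holds because $\lambda N\simeq\ell L$ is large, and part (a) follows.

## 4 Self-sustained nucleation

### 4.1 Induced defect nucleation

We follow (7) through one replacement of orientation 0 by orientation 1. In this subsection constants are independent of $L$ and $M$, and $o(1)$ tends to zero uniformly as $L\to\infty$. Derivatives of moduli are upper right derivatives. Write $\theta_l=\arg b_l$, $\psi_l=\pi-3\theta_l$, and

$$
r=|b_0|,\qquad a=|b_1|,\qquad p=|b_{-1}|,\qquad f=\sum_{|l|\ge2}(1+|l|)|b_l|.
$$

Define

$$
r_*=L^{-1/4},\qquad \sigma=\omega\sqrt{\frac\pi{2MN}},
$$

and choose $\epsilon_0\in(0,1/2)$ with $(1-\epsilon_0)^2\pi\omega^2/9>\ell$. Let $\Gamma$ be a large constant depending only on $\omega$. The section $\Sigma$ is given by

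$$
r=r_*,\qquad \Big|\frac a{\sigma r_*}-1\Big|\le\epsilon_0,\qquad p\le\frac{\Gamma a}N,\qquad f\le\frac{\Gamma a}M.
$$

It places no restriction on the phases.

**Proposition.** *For large $L$, a solution of (7) starting in $\Sigma$ first reaches $|b_1|=r_*$ at a time $T_2\in[1,CN]$. While $r_*/2\le|b_1|\le2r_*$, the growth rate of $|b_1|$ is $1+o(1)$. Moreover:*

*(i) At $T_2$, after lowering all indices by one, the solution lies in $\Sigma$ with $\epsilon_0$ and $\Gamma$ halved.*

*(ii) On $[0,T_2]$ we have $|b_0|,|b_1|\le1$, $\ \sum_{l\ne0,1}(1+|l|)|b_l|\le C|b_1|/M$, and $\psi_1=\psi_1(0)+o(1)$.*

*(iii) If $|\psi_0(0)|\ge\varepsilon/4$, then $|3\theta_0|=o(1)$ whenever $1/2\le|b_0/b_1|\le2$, and*

$$
\psi_2(T_2)=2\psi_1(0)+o(1)\pmod{2\pi}.
$$

*Proof.* Listing the index triples in $W_m$ gives, for $a,p,f\le2r$,

$$
\begin{gathered}
|W_0|\le Cr(a+p+f)^2,\qquad |W_2-b_1^2\bar b_0|\le2rap+Cr^2f,\\
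|W_1|\le r^2p+Crf(a+p+f),\qquad |W_{-1}|\le r^2a+Crf(a+p+f),\\
\sum_{|l|\ge2}(1+|l|)|W_l|\le Cr^2f+Cr(a+p)^2.
\end{gathered}\tag{10}
$$

For example, the only term in $W_1$ whose indices all lie in $\{0,\pm1\}$ is $b_0^2\bar b_{-1}$. Every other term contains at most one index 0.

*Step 1: the seed overtakes the hexagon.* Put $\Phi=3\theta_0$ and

$$
Y=Na^2,\qquad Z=\frac{(1+2r)Y}{r^2}.
$$

Initially $(1-\epsilon_0)^2\pi\omega^2/(2M)\le Z(0)\le C/M$. We show that the region

$$
a\le r\le1,\quad p\le\frac{\Gamma a}N,\quad f\le\frac{\Gamma a}M,\quad Z\ge Z(0),\quad \big(r\ge r_*\ \text{or}\ Y\ge\tfrac12\big) \tag{11}
$$

can be left only through $a=r$.

In this region $r^2\le CMY$ and $NY\ge c\sqrt L$. Hence $r^2/N\le CY/L$ and $a\le CL^{-1/4}Y$. Also $Mr\ge cM^{1/4}$. Equations (7), (8) and (10) give

$$
\begin{aligned}
\dot b_0/b_0&=1+re^{-i\Phi}-2r^2-Y+E_0,&|E_0|&\le Ca^2,\\
\dot b_1/b_1&=1-(1+\lambda)r^2+E_1,&|E_1|&\le C(a+r^2/N)=o(Y).
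\end{aligned}\tag{12}
$$

Thus $\dot r<0$ at $r=1$. Both $r$ and $Y$ increase when $r\le r_*$ and $Y\le1/2$, which preserves the last condition in (11). Since $Mr\to\infty$, we also have

$$
\frac d{dT}\frac pa\le r^2\Big(-\frac N2\frac pa+2\omega\Big),\qquad
\frac d{dT}\frac fa\le r^2\Big(-\frac M4\frac fa+C'\Big),
$$

with $C'$ depending only on $\omega$. The bounds on $p$ and $f$ therefore persist when $\Gamma$ is large.

The factor $1+2r$ in $Z$ is chosen to cancel the leading terms of (12). Using $1+r-2r^2=(1-r)(1+2r)$, we find

$$
\frac d{dT}\log Z=\frac{2(1+r)}{1+2r}\big[Y+r(1-\cos\Phi)\big]-2\lambda r^2+o(Y). \tag{13}
$$

For $r\le1$ and every value of $\Phi$, this implies

$$
\frac d{dT}\log Z\ge2Y\Big[\frac23-\frac{3\lambda}Z-o(1)\Big]\ge cY. \tag{14}
$$

The last inequality holds because $Z(0)$ exceeds $9\lambda/2$ by a fixed factor. This is where the condition $\ell<\pi\omega^2/9$ is used.

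In (11), $Z\le3N$ and $Y$ is bounded below. So the solution reaches $a=r$ at a finite time $T_1$. We use (14) to change the variable of integration to $Z$, treating the cases $r\ge r_*$ and $Y\ge1/2$ separately. This gives

$$
\int_0^{T_1}Y\,dT\le C\log N,\quad \int_0^{T_1}r^2dT\le CM,\quad \int_0^{T_1}a\,dT\le CL^{-1/4},\quad T_1\le CN. \tag{15}
$$

For the third bound, note that $a\le CY/(r_*\sqrt{NZ})$ in the first case and $a\le CY/\sqrt N$ in the second. Since $\dot Y\le CY$, we also obtain $Y\le C\log N$.

*Step 2: the phases.* By (12) and (15), $\theta_1$ changes by $o(1)$ on $[0,T_1]$. The total phase of the old hexagon obeys

$$
\dot\Phi=-3r\sin\Phi+3\operatorname{Im}E_0,\qquad \int_0^{T_1}|E_0|\,dT=o(1).
$$

Let $T_0<T_1$ be the last time at which $r=La$. Then $Z(T_0)\ge N/L^2>1$. Since $Z$ increases, $a/r\le\sqrt3/L$ before $T_0$.

Equation (13) gives $\frac d{dT}\log Z\le Cr(1+Z)$. Raising $Z$ from $C/M$ to 1 therefore requires $\int_0^{T_0}r\,dT\ge c\log M$.

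Suppose $|\Phi(0)|\le\pi-\varepsilon/4$. Then $|\Phi|\le\pi-\varepsilon/8$ throughout, so $\sin\Phi/\Phi$ is bounded below by a positive constant. It follows that $|\Phi|=o(1)$ on $[T_0,T_1]$.

*Step 3: the induced seed.* On $[T_0,T_1]$ we have $r\le La$. If $Y<1/2$ there, then $r<L/\sqrt N<r_*$, which contradicts (11). Hence $Y\ge1/2$, and

$$
r/Y\le1/(Ma)\le C\epsilon,\qquad \epsilon=M^{-1/4}.
$$

Introduce

$$
X=\frac r{a\sqrt L},\qquad v=\sqrt{MN}\,\frac{b_2}a\,e^{i(\theta_0-2\theta_1)}.
$$

Then $Mr^2=X^2Y$ and $\sqrt{MN}\,ra=XY$. By (10), $W_2=b_1^2\bar b_0(1+O(L/M))$. Equations (7) and (12) give

$$
\dot X=-YX(1+O(\epsilon)),\qquad \dot v=-Y\big[(X^2+O(\epsilon))v+\omega X(1+O(\epsilon))\big].
$$

Dividing,

$$
\frac{dv}{dX}=\big[X+O(\epsilon X+\epsilon/X)\big]v+\omega+O(\epsilon).
$$

Here $X$ decreases from $\sqrt L$ to $1/\sqrt L$. The initial value of $v$ is at most $\Gamma\sqrt L$ in modulus and is damped by at least $e^{-L/4}$. Since $\epsilon\log L\to0$, variation of constants and dominated convergence give

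$$
v(T_1)=-\omega\int_0^\infty e^{-X^2/2}dX+o(1).
$$

Equivalently,

$$
b_2(T_1)=-\sigma\,|b_1|\,e^{i(2\theta_1-\theta_0)}\,(1+o(1)). \tag{16}
$$

To leading order, the relative strength of the new seed is independent of the previous history.

*Step 4: the new hexagon takes over.* Lower all indices by one, and let $r,a,p,f$ refer to the new indices. At $T_1$,

$$
p=r,\quad a=\sigma r(1+o(1)),\quad f\le\frac{3\Gamma r}M,\quad \frac1{2N}\le r^2\le\frac{C\log N}N.
$$

Let hats denote division by $r$. We continue the solution as long as $r\le2r_*$, $\hat p\le2$, $\hat f\le4\Gamma/M$ and $\sigma/2\le\hat a\le2\sigma$. In this range $\dot b_0/b_0=1+O(r)$. Thus $r$ increases, $\int r\,dT=o(1)$, and $\theta_0$ changes by $o(1)$.

Use the variable $\zeta=\int_{T_1}^Tr^2dT'\le1$. Since $Mr\to\infty$ and $M^{-2}=o(\sigma)$, (10) gives

$$
\frac{d\hat p}{d\zeta}\le-\frac N3\hat p+3\omega\sigma,\qquad \frac{d\hat f}{d\zeta}\le-\frac M4\hat f+C(\hat a+\hat p)^2.
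$$

Integrating,

$$
\hat p\le e^{-N\zeta/3}+\frac{9\omega\sigma}N,\qquad \hat f\le\Big(\frac{3\Gamma}M+\frac CN\Big)e^{-M\zeta/4}+\frac{C\sigma^2}M. \tag{17}
$$

The total change of $\log(b_1/b_0)$ is at most

$$
C\int r\,dT+C\int\Big[M\hat p^2+\frac{\hat p+\hat f(\sigma+\hat p+\hat f)}\sigma\Big]d\zeta
\le o(1)+C\Big(\frac1L+\frac1{\sigma N}+\frac1{\sigma M^2}\Big)=o(1).
$$

The assumed bounds therefore persist until $r=2r_*$.

When $r=r_*$ we have $\zeta\ge r_*^2/3$, so $M\zeta\ge cM^{3/4}$. The exponentials in (17) are then negligible. For large $\Gamma$ this proves (i). Statement (ii) follows from (11), (17) and the phase estimates.

While $\hat p\ge1/2$, $\hat p$ decreases and the phase of $b_{-1}$ moves at a rate $O(r)$. That phase therefore changes by $o(1)$. Together with Step 2 this gives the first claim in (iii). In the original indices, (16) gives $\psi_2=2\psi_1+3\theta_0+o(1)$, which is the second claim.

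Finally, Step 4 lasts between $c\log M$ and $C\log N$, which gives the bounds on $T_2$. ∎

### 4.2 Persistent precession and chaos

We now fix the material parameters and take $\delta$ small. Let $\Sigma_\delta$ consist of the symmetric states with $B\in\Sigma$ and $\|z\|\le1$.

The Proposition holds uniformly on $\Sigma$ and with strict margins. By the Lemma, each solution of (1,2) starting in $\Sigma_\delta$ crosses $|b_1|=r_*$ transversally, at a time close to $T_2$. At that time $\|z\|=O(\delta)$. The shift changes the weight $\varpi$ by at most a factor of two. The flow followed by the shift therefore defines a continuous return map of $\Sigma_\delta$ into its relative interior.

Iterating this map gives a global bounded solution and the times $t_m$. States just ahead of the section, with $|b_0|$ slightly below $r_*$ and $z$ small, provide the open set of initial conditions.

At $t_m$ the mode $b_m$ exceeds the sum of all the others. Hence $A_j$ has no zeros and has the winding numbers of $e^{iq\hat n_j\cdot x+im\xi_j}$. This fixes its mean local wave vector.

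**The dislocations.** Use the indices of the current cycle. The winding number of $B(\xi)=\sum b_le^{il\xi}$ changes from 0 to 1, so at some time $B$ has a zero $\xi_*$. By (ii), at that time $|b_0/b_1|=1+o(1)$, and $B$ differs from $b_0+b_1e^{i\xi}$ by $o(|b_1|)$ in $C^1$. The zero is therefore unique and simple, and

$$
\xi_*=\pi+\theta_0-\theta_1+o(1). \tag{18}
$$

Suppose $\rho$ is near 1. For $\rho$ near $-1$, exchange $\xi_2$ and $\xi_3$ below. The term $(m',m'')=(0,1)$ dominates (5), and $z=O(\delta)$. So, in $C^1$,

$$
w_1=D\big(e^{-i\xi_3}+o(1)\big),\qquad D=\frac{d_0\bar b_0\bar b_1}{\kappa(\rho-1)}\ne0.
$$

All zeros of $B(\xi_1)+\delta w_1$ lie within $O(\delta)$ of the line $\xi_1=\xi_*$. Put $\xi_1=\xi_*+\delta y\,|D/B'(\xi_*)|$ and divide by $\delta D$. The function becomes $C^1$-close to $e^{i\phi}y+e^{-i\xi_3}$ for some constant $\phi$. This function has exactly two zeros per period, at $y=\pm1$. They are nondegenerate and have opposite orientations, so they persist under the small error.

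The same holds for $A_2$ and $A_3$ by symmetry. With $\xi^{(m)}=\xi_*$, this proves (b).

**Chaos.** Let $\Psi_m=\pi-3\arg b_{m+1}(t_m)$ be the phase of the seed. Take the curve of initial conditions

$$
b_0=r_*,\qquad b_1=\sigma r_*e^{i\theta},\qquad z=0,
$$

with all other $b_l$ zero. Each $\Psi_m$ is continuous in $\theta$.

We construct nested closed intervals $I_m$ of $\theta$ with two properties. On $I_m$ we have $|\Psi_i-2^i\chi|\le\varepsilon/2$ for all $i\le m$. In addition, $\Psi_m-2^m\chi$ takes the values $\pm\varepsilon/2$ at the two ends. The interval $I_0$ exists because $\Psi_0=\pi-3\theta$.

On $I_m$ the hypothesis of (iii) holds in cycle $m$. Indeed, the phase $\psi_0$ of that cycle is $\pi$ if $m=0$, and is $\Psi_{m-1}+o(1)$ otherwise. Thus, for large $L$,

$$
\Psi_{m+1}-2^{m+1}\chi=2(\Psi_m-2^m\chi)+e_m,\qquad |e_m|<\varepsilon/2,
$$

with $e_m$ continuous. The left side covers $[-\varepsilon/2,\varepsilon/2]$, so a subinterval $I_{m+1}$ exists.

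Choose $\theta$ in the intersection of all the $I_m$. By (18), (ii) and (iii), $3\xi^{(m)}=\Psi_m+o(1)$. This gives the shadowing statement in (c).

For the entropy, choose the binary digits of $\chi/2\pi$ freely, except that every $P$-th digit must differ from its predecessor. No run of equal digits is then longer than $P$, so $|2^m\chi|\ge2^{-P}\pi$ for all $m$.

There are at least $2^{(1-1/P)n}$ choices of the first $n$ digits. Angles with different choices are at least $2^{-n-P}\pi$ apart, so their orbits separate by at least $\pi/2$ within $n+P$ doublings. The corresponding values of $3\xi^{(m)}$ then differ by at least $\pi/2-1$. The number of distinguishable histories therefore grows at least at the rate $(1-1/P)\log2$ per event. This completes the proof of the Theorem. ∎

Changes of $O(\delta)$ in the scaled coefficients can be absorbed into the remainders in Section 3. The conclusions therefore hold on an open set of parameters around (3), for the correspondingly perturbed hexagons.

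## 5 Conclusion

The equations of Young and Riecke have solutions in which nucleation and precession continue for all time, alongside linearly stable hexagons. The passage from one orientation to the next leaves a seed of relative size $\omega\sqrt{\pi/(2MN)}$. Combining (9) and (14), stable hexagons and persistent nucleation coexist when, to leading order,

$$
\frac{\omega^2}N<\lambda<\frac{\pi\omega^2}{9M}.
$$

The chaos is visible in the defects themselves. Since $\xi_1+\xi_2+\xi_3=0$, the angle $3\xi^{(m)}$ measures the relative offset of the three lines on which the dislocations lie, and it does not change under translations. This is the quantity that doubles from one event to the next.

In the simulations of [4], persistent activity required a mean flow. Here the chiral gradient term suffices, and the sign of $k$ fixes the sense of precession.

The theorem does not cover the large-domain state simulated in [4]. It requires strong gradient terms, a wavenumber off the band center, and a cell that is small compared with the coherence length $1/\delta$. The hexagons are shown to be stable only in that cell. The set of persistent solutions is shown to be open only among symmetric states. The dislocations appear in all three amplitudes at once, during a deep dip of the pattern amplitude, rather than as isolated penta-hepta defects. A proof of spatially extensive penta-hepta chaos remains open.
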